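\documentclass[11pt]{amsart}
\usepackage{amssymb, stmaryrd}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}

\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\sa}[1]{\mathsf{#1}}
\newcommand{\ev}[1]{\llbracket #1\rrbracket}
\newcommand{\rs}{{\restriction}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\size}{\operatorname{size}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}%
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{A Main Gap for Randomizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

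\begin{abstract}
Let $T$ be a complete countable first order theory, and let $T^R$ be its randomization, the continuous theory of random elements of models of $T$. For every $T$ and every $\alpha\ge\omega$ we compute the number of models of $T^R$ of density character $\aleph_\alpha$. It is $|\alpha|^{\aleph_0}$, $2^{|\alpha|}$, or $2^{\aleph_\alpha}$, and we characterize the theories that fall under each case. We also show that $T^R$ has the Schr\"oder--Bernstein property if and only if $T$ is $\omega$-stable and nonmultidimensional.
\end{abstract}

\maketitle

\section{Introduction}

Keisler [Ke1] associated with each first order structure new structures whose points are random elements of the old one, and Ben Yaacov and Keisler [BK] recast the construction in continuous logic. It turns a complete first order theory $T$ into a complete continuous theory $T^R$, the \emph{randomization} of $T$. A model of $T^R$ has a sort of random elements and a sort of events, linked by maps that send a tuple $\vec a$ to the event $\ev{\varphi(\vec a)}$ on which a formula holds. Much of the work on the subject asks how much of the good behavior of $T$ survives in $T^R$. Stability, $\omega$-stability and $\aleph_0$-categoricity survive [BK], while simplicity does not [Be]. Andrews, Goldbring and Keisler [AGK] described definable and algebraic closure in $T^R$ in terms of $T$ and the algebra of events.

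The classical test of good behavior is whether the models of a theory can be classified. By Shelah's Main Gap Theorem [Sh], a countable first order theory has $2^\lambda$ models in every uncountable cardinality $\lambda$ unless it is classifiable and shallow, and in that case its models are described by small trees of invariants. Hart, Hrushovski and Laskowski [HHL] listed all the possible spectra. For randomizations, the known classification results concern separable models. Andrews and Keisler [AK] showed that when $T$ has at most countably many countable models, the separable models of $T^R$ correspond to the probability distributions on their isomorphism types. Here we prove a main gap theorem for the nonseparable models. Let $I(T^R,\lambda)$ be the number of models of $T^R$ of density character $\lambda$, up to isomorphism.

Call $T$ \emph{thin} if it is $\omega$-stable and, whenever $M\prec N$ is an extension of weight one, only finitely many nonorthogonality classes of regular types over $N$ are orthogonal to $M$. In Theorem \ref{t-main}, we show that for every countable $T$ and every $\alpha\ge\omega$,
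$$I(T^R,\aleph_\alpha)=\begin{cases}
|\alpha|^{\aleph_0} & \text{if $T$ is $\omega$-stable and nonmultidimensional,}\\
2^{|\alpha|} & \text{if $T$ is thin and multidimensional,}\\
2^{\aleph_\alpha} & \text{if $T$ is not thin.}
\end{cases}$$
The dividing line is thus very different from Shelah's. The theory of $(\mathbb Z,+)$ has at most $\beth_2$ models of each cardinality, and the theory of two nested equivalence relations is $\omega$-stable, $\aleph_0$-categorical and shallow, yet both fall under the last case. The reason is that an invariant which ranges over the real numbers can be given random values. There are then as many values as there are events, and they can be used to code arbitrary structures.

We also compute $I(T^R,\aleph_n)$ for $1\le n<\omega$, except when $T$ is $\omega$-stable, NDOP and shallow but not thin. We leave that case open. Example \ref{e-nested} shows that the formula above does not extend to it, so the threshold $\aleph_\omega$ cannot be lowered in general.

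A theory has the \emph{Schr\"oder--Bernstein property} if any two models that embed elementarily in each other are isomorphic. Argoty, Berenstein and Cuervo Ovalle [ABC] showed that the version of this property for separable models passes from $T$ to $T^R$ when $T$ has at most countably many countable models, and asked whether the property transfers in general. In Theorem \ref{t-SB}, we show that $T^R$ has the property if and only if $T$ is $\omega$-stable and nonmultidimensional. So it transfers for $\omega$-stable theories and for no others.

We treat a model of $T^R$ as a model of $T$ in a forcing extension by its own algebra of events. All the results are theorems of ZFC. The Boolean-valued view of randomizations is present in [Ke1] and [BK], and forcing was applied to separable randomizations in [AGHKM], following [Ke2]. Noquez [No] observed that $T^R$ is not uncountably categorical. The tree decompositions and the use of weight in Section 4 are adapted from [Sh] and [HM].

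\section{Preliminaries}

Our references are [BBHU] for continuous logic, [Je] for forcing, and [Ba] and [Sh] for stability theory. Throughout, $T$ is a complete theory in a countable signature, and its models have at least two elements. \emph{Density} means density character.

\subsection{The Theory $T^R$ and Random Extensions}

A \emph{probability algebra} is a complete Boolean algebra with a strictly positive, countably additive probability measure $\mu$. Embeddings of probability algebras are required to preserve $\mu$, and so they preserve suprema. We write $\cu A_\theta$ for the measure algebra of $2^\theta$. A \emph{random extension} is a generic extension $V[G]$ by a probability algebra. It preserves cardinals, by the countable chain condition. As usual, statements about generic filters abbreviate statements about Boolean values $\|\cdot\|$.

\begin{fact}\label{f-TR} ([BK], Section 2; see also [AGK], Section 2.1)
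$T^R$ is complete and eliminates quantifiers. Its models are the complete metric structures $\cu N=(\cu K,\cu B)$ such that:
\begin{enumerate}
\item $\cu B$ is an atomless probability algebra, and the maps $\ev{\varphi(\cdot)}$ make $\cu K$ a $\cu B$-valued model of $T$;
\item for all $\varphi$ and $\vec b$ there is $a$ with $\ev{\varphi(a,\vec b)}=\ev{(\exists u)\varphi(u,\vec b)}$;
\item every event has the form $\ev{a=b}$;
\item the metrics are $\mu\ev{a\ne b}$ and $\mu(\sa D\triangle\sa E)$.
\end{enumerate}
\end{fact}

For $G$ generic on $\cu B$, let $\cu N/G$ be the structure obtained from $\cu K$ by declaring an atomic formula true when its event belongs to $G$, and identifying equal elements. By (2), $\cu N/G\models\varphi(\vec a/G)$ if and only if $\ev{\varphi(\vec a)}\in G$. So $\cu N/G$ is a model of $T$ in $V[G]$.

\begin{prop}\label{p-dictionary}
Let $\cu N=(\cu K,\cu B)$ and $\cu N'=(\cu K',\cu B')$ be models of $T^R$.
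\begin{enumerate}
\item An embedding $\pi\colon\cu B\to\cu B'$ extends to an elementary embedding of $\cu N$ in $\cu N'$ if and only if $\cu B'$ forces that $\cu N/\pi^{-1}G'$ embeds elementarily in $\cu N'/G'$.
\item An isomorphism $\pi\colon\cu B\to\cu B'$ extends to an isomorphism of $\cu N$ onto $\cu N'$ if and only if $\cu B$ forces that $\cu N/G\cong\cu N'/\pi G$. Here $V[\pi G]=V[G]$.
\item For infinite $\lambda$, $\cu N$ has density $\le\lambda$ if and only if $\cu B$ has density $\le\lambda$ and forces $|\cu N/G|\le\lambda$.
\item For each atomless probability algebra $\cu A$ and $\cu A$-name $\dot M$ for a model of $T$, there is a model $\cu N(\cu A,\dot M)$ of $T^R$ with event sort $\cu A$ such that $\cu N(\cu A,\dot M)/G\cong\dot M^G$ for all generic $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Two elements of $\cu K$ can be glued along an event ([AGK], Section 2.1). By metric completeness, countably many can be glued along a countable partition of $\top$. Hence every name for an element of $\cu N/G$ is forced to equal $a/G$ for a unique $a\in\cu K$.

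(1) and (2): The forward directions are immediate. Conversely, let $\dot g$ name an elementary embedding, and let $g(a)$ be the element of $\cu K'$ forced to represent the image of $a$ under $\dot g$. Then $\pi\ev{\varphi(\vec a)}=\ev{\varphi(g\vec a)}$, so $(g,\pi)$ is elementary by quantifier elimination. In (2), the same argument applied to $\dot g^{-1}$ gives an inverse.

(3): If $D$ is dense in $\cu K$, then $\sup_{b\in D}\ev{a=b}=\top$ for each $a$, so $D$ enumerates $\cu N/G$. Conversely, if $\lambda$ elements are forced to enumerate $\cu N/G$, then their finite gluings along events from a dense subalgebra of $\cu B$ are dense in $\cu K$.

(4): Take the names forced to belong to $\dot M$, modulo forced equality, with $\ev{\varphi(\vec a)}=\|\dot M\models\varphi(\vec a)\|$. The conditions in Fact \ref{f-TR} follow from the maximum principle and the mixing of names. If $\mu\ev{a_n\ne a_{n+1}}<2^{-n}$ for all $n$, then the sequence $\langle a_n\rangle$ is forced to be eventually constant, and a name for its eventual value is its limit. So the metric is complete.
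\end{proof}

\subsection{Probability Algebras}

Let $\cu C$ be a closed subalgebra of $\cu B$. For an event $\sa E\in\cu B$, put $\cu C\rs\sa E=\{\sa C\sqcap\sa E\colon\sa C\in\cu C\}$. The \emph{relative type} of $\sa E$ is the least number of events that, together with $\cu C\rs\sa E$, completely generate $\cu B\rs\sa E$. We use the relative form of Maharam's theorem.

\begin{fact}\label{f-Maharam} ([Fr], Section 333)
\begin{enumerate}
\item There are a countable partition of $\top$ into events $\sa E_n$, and cardinals $\theta_n$, each zero or infinite and at most the density of $\cu B$, such that $\cu B\rs\sa E_n$ is isomorphic over $\cu C\rs\sa E_n$ to the product $(\cu C\rs\sa E_n)\mathbin{\widehat\otimes}\cu A_{\theta_n}$. The union $\sa H_\theta$ of the $\sa E_n$ with $\theta_n=\theta$ does not depend on the partition.
\item Let $s_m$ be the essential supremum of the conditional probabilities $\mu(\sa D\mid\cu C)$, where $\sa D$ ranges over unions of $m$ events of relative type $0$. The functions $s_m$, together with $\mu(\sa H_\theta\mid\cu C)$ for infinite $\theta$, determine $\cu B$ up to isomorphism over $\cu C$.
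\item If $\top$ has relative type $\theta$ in $\cu B$, with $\theta$ zero or infinite, then it has relative type $\le\theta$ in every closed subalgebra between $\cu C$ and $\cu B$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{l-algebraSB}
If $\cu B$ and $\cu B'$ embed in each other over $\cu C$, then they are isomorphic over $\cu C$.
\end{lemma}

\begin{proof}
Suppose $\cu C\subseteq\cu B\subseteq\cu B'$. For $\sa D\in\cu B'$, let $\sa D^*$ be the least event of $\cu B$ that contains $\sa D$. Intersection with $\sa D$ is a complete Boolean embedding of $\cu B\rs\sa D^*$ in $\cu B'\rs\sa D$, and it maps $\cu C\rs\sa D^*$ onto $\cu C\rs\sa D$. So if $\sa D$ has relative type $\theta$ in $\cu B'$, with $\theta$ zero or infinite, then $\sa D^*$ has relative type $\le\theta$ in $\cu B$. Therefore, in passing from $\cu B$ to $\cu B'$, each $s_m$ can only decrease, and each event $\bigsqcup_{\theta\ge\nu}\sa H_\theta$ can only increase. With embeddings in both directions, all the invariants in Fact \ref{f-Maharam} (2) agree.
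\end{proof}

Given countably many models $\cu N_n$ of $T^R$ and positive weights $t_n$ with sum $1$, the \emph{sum} $\bigoplus t_n\cu N_n$ has the Cartesian products as its sorts, with the measure $\sum t_n\mu_n$. It is a model of $T^R$. So is the restriction of a model to a nonzero event, with the measure normalized. Taking $\cu C$ trivial, we call the restriction to $\sa H_\theta$ the \emph{part of type $\theta$}. Isomorphisms preserve these parts and their weights.

\begin{lemma}\label{l-bounds}
Let $\alpha\ge1$. The number of models of $T^R$ of density at most $\aleph_\alpha$ equals $I(T^R,\aleph_\alpha)$, and
$$|\alpha+\omega|^{\aleph_0}\le I(T^R,\aleph_\alpha)\le 2^{\aleph_\alpha}.$$
\end{lemma}

\begin{proof}
Fix a countable $M\models T$ and put $\cu N_\beta=\cu N(\cu A_{\aleph_\beta},\check M)$. There are $|\alpha+\omega|^{\aleph_0}$ countably supported probability distributions on $\{\beta\colon\beta\le\alpha\}$, and they give pairwise nonisomorphic sums of the $\cu N_\beta$, all of density $\le\aleph_\alpha$. A model $\cu N$ of density $<\aleph_\alpha$ can be recovered from $\frac12\cu N\oplus\frac12\cu N_\alpha$, which has density exactly $\aleph_\alpha$, by discarding the part of type $\aleph_\alpha$. This gives the first assertion and the lower bound. The upper bound holds because a model is determined by the values of formulas on a dense set.
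\end{proof}

\subsection{$\omega$-Stable Theories}

In this subsection $T$ is $\omega$-stable, and we work in a monster model. We write $\ind$ for nonforking, and $M[a]$ for a prime model over $Ma$. A set $A$ is \emph{dominated} by $B$ over $M$ if $C\ind_MB$ always implies $C\ind_MA$. A proper extension $M\prec N$ has \emph{weight one} if, whenever $M\subseteq W$ and $W\ind_MN$, no two sets that are independent over $W$ both fork with $N$ over $W$.

A \emph{dimension} is a nonorthogonality class $d$ of stationary regular types. We write $d\perp A$ if its members are orthogonal to the set $A$, and call $d$ a \emph{dimension of} the model $M$ if $d\not\perp M$. The theory is \emph{nonmultidimensional} if every dimension is a dimension of the prime model. It has \emph{NDOP} if, whenever $M_1,M_2$ are independent over a common submodel, every dimension of the prime model over $M_1M_2$ is a dimension of $M_1$ or of $M_2$.

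\begin{fact}\label{f-stable} (See [Ba], [HM], and Section 1.1 of [LS].)
\begin{enumerate}
\item Over each set $A$ there is a prime model. It is unique over $A$, is constructible over $A$, and contains no uncountable set of $A$-indiscernibles. It is dominated by $A$ over any model contained in $A$.
\item If $M\prec N$ and $M\ne N$, some element of $N$ has a strongly regular type over $M$. Each dimension of $M$ contains a strongly regular type over $M$. If $q\in S(M)$ is strongly regular and is nonorthogonal to $\tp(a/M)$ for some $a\in N$, then $q$ is realized in $N$.
\item If $a\in N$, $\tp(a/M)$ is regular, and $N$ is dominated by $a$ over $M$, then $M\prec N$ has weight one.
\item If $M\prec N$, $q\in S(N)$, $q\perp M$ and $C\ind_MN$, then $q\perp MC$.
\item If $T$ has NDOP, every dimension of the prime model over an independent tree of models is a dimension of one of the models in the tree.
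\end{enumerate}
\end{fact}

\begin{rmk}\label{r-absolute}
We will apply these facts inside random extensions. The failure of $\omega$-stability is witnessed by a binary tree of formulas, so $\omega$-stability is absolute. For countable models and types over them, each of nonforking, primeness, regularity, strong regularity, orthogonality and weight one is a $\Pi^1_1$ property of the reals that code them. Indeed, nonforking is defined by local ranks, and a counterexample to any of the other properties can be found in a countable model. So these properties are absolute. Finally, a countable closed set of reals gains no new points by forcing. So if $M\in V$ is a countable model, then every type over $M$ in $V[G]$ already lies in $V$.
\end{rmk}

\section{Randomizations of Arbitrary Theories}

\subsection{Coding Sets of Reals}

To count models of $T^R$ it is not enough to count models of $T$ in $V[G]$, because the event algebra may have as many automorphisms as there are models. We need invariants that these automorphisms cannot move.

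\begin{df}
Let $\lambda$ be infinite. We say that $T$ \emph{codes sets of reals in $\lambda$} if there is a formula $\Phi$ of set theory, with parameters in $V$, such that $\cu A_\lambda$ forces the following.
\begin{enumerate}
\item For each $X\subseteq2^\omega$ with $|X|\le\lambda$ there is $K\models T$ with $|K|\le\lambda$ and $\Phi(K,X)$.
\item If $\Phi(K,X)$, $\Phi(K',X')$ and $K\cong K'$, then $X=X'$.
\end{enumerate}
\end{df}

\begin{lemma}\label{l-coding}
If $T$ codes sets of reals in $\lambda$, then $T^R$ has $2^\lambda$ pairwise nonisomorphic models of density $\lambda$ with event sort $\cu A_\lambda$.
\end{lemma}

\begin{proof}
Let $\dot r_i$, for $i<\lambda$, be $\cu A_\lambda$-names for pairwise distinct reals. Identify $2^\omega\times2^\omega\times2$ with $2^\omega$ by a recursive bijection. For $S\subseteq\lambda$, let $\dot X_S$ name the set
$$\{\langle\dot r_i,\dot r_j,1_S(i)\rangle\colon i\le j<\lambda\}.$$
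For every generic $G$, the set $\dot X_S^G$ displays a linear order with a distinguished subset, and this structure is isomorphic to $(\lambda,\le,S)$. Choose a name $\dot K_S$ for a model as in (1) for $\dot X_S$, and put $\cu N_S=\cu N(\cu A_\lambda,\dot K_S)$. This model has density $\lambda$.

Suppose $\cu N_S\cong\cu N_{S'}$, and let $\pi$ be the induced automorphism of $\cu A_\lambda$. In the model $V[G]=V[\pi G]$ we have
$$\Phi(\dot K_S^G,\dot X_S^G),\qquad\Phi(\dot K_{S'}^{\pi G},\dot X_{S'}^{\pi G}),\qquad\dot K_S^G\cong\dot K_{S'}^{\pi G}.$$
By (2), $\dot X_S^G=\dot X_{S'}^{\pi G}$. Hence $(\lambda,\le,S)\cong(\lambda,\le,S')$ in $V[G]$. Well-orderings are rigid, so $S=S'$.
\end{proof}

\subsection{Theories That Are Not $\omega$-Stable}

For a tree $U\subseteq2^{<\omega}$, let $U(n)$ be its $n$th level.

\begin{fact}\label{f-HL} (Halpern and L\"auchli [HL], in the form used in [La])
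Let $U_1,\dots,U_k$ be perfect trees and let $A\subseteq\omega$ be infinite. For each coloring of $\bigcup_{n\in A}\prod_iU_i(n)$ with two colors, there are perfect trees $U_i'\subseteq U_i$ and an infinite $A'\subseteq A$ such that the coloring is constant on $\bigcup_{n\in A'}\prod_iU'_i(n)$.
\end{fact}

The next lemma is a variant of Shelah's construction of models from tree indiscernibles ([Sh], Sections VII.3 and VIII.1). We include a proof because we need the same formulas to work in every forcing extension.

\begin{lemma}\label{l-free}
If $T$ is not $\omega$-stable, then some complete expansion $T_0$ of $T$ by countably many constants codes sets of reals in every infinite cardinal.
\end{lemma}

\begin{proof}
Take a countable $M\models T$ and consistent formulas $\varphi_s(v)$ over $M$, for $s\in2^{<\omega}$, such that $\varphi_{s0}$ and $\varphi_{s1}$ define disjoint subsets of $\varphi_s$. Pick $c_s\in M$ satisfying $\varphi_s$. Let $T_0$ be the theory of $M$ with its elements named, and let $M^*$ be a countable Skolem expansion of that structure. List its terms as $t_l(v_1,\dots,v_{k_l})$, for $l<\omega$.

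We construct infinite sets $A_0\supseteq A_1\supseteq\cdots$ and perfect trees $U_\sigma$, for $\sigma\in2^{<\omega}$, with $U_{\sigma0},U_{\sigma1}\subseteq U_\sigma$. Let $u_\sigma$ denote the stem of $U_\sigma$, and put $\psi_\sigma=\varphi_{u_\sigma}$. We require:
\begin{itemize}
\item[($*$)] if $l<m$, $k=k_l$, the sequences $\sigma_0,\dots,\sigma_k\in2^m$ are distinct, $n\in A_m$, and $s_i\in U_{\sigma_i}(n)$ for $1\le i\le k$, then $M^*\models\neg\psi_{\sigma_0}(t_l(c_{s_1},\dots,c_{s_k}))$.
\end{itemize}
Begin with $A_0=\omega$ and $U_\emptyset=2^{<\omega}$. At stage $m>0$, start from the set and trees of the previous stage, and treat the finitely many choices of $l,\sigma_0,\dots,\sigma_k$ in turn. Choose incomparable $u,u'\in U_{\sigma_0}$. By Fact \ref{f-HL}, shrink $A_m$ and $U_{\sigma_1},\dots,U_{\sigma_k}$ so that $\varphi_u(t_l(c_{s_1},\dots,c_{s_k}))$ has a constant truth value. Then one of $\varphi_u,\varphi_{u'}$ is always false of these elements. Shrink $U_{\sigma_0}$ to the nodes comparable with that one of $u,u'$. Later shrinking preserves what has been achieved, so ($*$) holds at the end of the stage.

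Now work in any forcing extension, and let $X\subseteq2^\omega$. Introduce constants $e_\eta$ for $\eta\in X$. Add to the theory of $M^*$ all the sentences $\psi_{\eta\restriction m}(e_\eta)$, and all the sentences
$$\neg\psi_\sigma(t_l(e_{\eta_1},\dots,e_{\eta_k}))$$
where $l<m$, $\sigma\in2^m$, and $\sigma,\eta_1\rs m,\dots,\eta_k\rs m$ are distinct. To satisfy finitely many of these in $M^*$, take $m$ above all the levels mentioned, take $n\in A_m$ longer than all the stems $u_\sigma$ with $\sigma\in2^m$, and interpret $e_\eta$ by $c_s$ for some $s\in U_{\eta\restriction m}(n)$. So the whole set has a model.

Let $K$ be the Skolem hull of the $e_\eta$ in that model, viewed as a model of $T_0$. Then $|K|\le|X|+\aleph_0$, and $K$ realizes $p_\eta=\{\psi_{\eta\restriction m}\colon m<\omega\}$ for each $\eta\in X$. Suppose $\zeta\notin X$. Each element of $K$ is $t_l(e_{\eta_1},\dots,e_{\eta_k})$ for some $l$ and distinct $\eta_i\in X$, so it fails $\psi_{\zeta\restriction m}$ for large $m$. Thus $K$ omits $p_\zeta$. We may therefore let $\Phi(K,X)$ say that $X=\{\eta\colon K\text{ realizes }p_\eta\}$.
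\end{proof}

\begin{thm}\label{t-nonomega}
If $T$ is not $\omega$-stable, then $I(T^R,\lambda)=2^\lambda$ for every uncountable $\lambda$.
\end{thm}

\begin{proof}
Let $T_0$ be as in Lemma \ref{l-free}. A model of $T^R$ of density $\theta$ has at most $\theta^{\aleph_0}$ elements. An expansion of it to a model of $T_0^R$ is determined by the countably many random elements that are equal to the new constants with probability one. So there are at most $\theta^{\aleph_0}$ such expansions. Lemma \ref{l-coding} now gives:
\begin{itemize}
\item[($\dagger$)] if $\theta$ is infinite and $\theta^{\aleph_0}<2^\theta$, then $T^R$ has $2^\theta$ nonisomorphic models of density $\theta$ with event sort $\cu A_\theta$.
\end{itemize}
This proves the theorem unless $\lambda^{\aleph_0}=2^\lambda$, which we now assume. If $\lambda\le2^{\aleph_0}$, then $2^\lambda=2^{\aleph_0}$ and Lemma \ref{l-bounds} applies.

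Otherwise, let $\theta\le\lambda$ be least with $\theta^{\aleph_0}\ge\lambda$. Then $\theta>2^{\aleph_0}$, and $\nu^{\aleph_0}<\theta$ for all $\nu<\theta$. Since $\theta^{\aleph_0}=2^\lambda>\theta$, the cofinality of $\theta$ is $\omega$. Choose infinite cardinals $\theta_0<\theta_1<\cdots$ with limit $\theta$ and with $\theta_n^{\aleph_0}=\theta_n$. Form all sums $\bigoplus2^{-n-1}\cu N_n$, where $\cu N_n$ is one of the models given by ($\dagger$) for $\theta_n$. The model $\cu N_n$ is the part of type $\theta_n$ of the sum, so the sums are pairwise nonisomorphic. They have density $\theta\le\lambda$, and there are
$$\prod_n2^{\theta_n}=2^\theta\ge\theta^{\aleph_0}=2^\lambda$$
of them. Lemma \ref{l-bounds} completes the proof.
\end{proof}

\section{Randomizations of $\omega$-Stable Theories}

In Sections 4.1 and 4.2 we assume that $T$ is $\omega$-stable.

\subsection{Thin Theories}

\begin{df}
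A \emph{new dimension} of an extension $M\prec N$ is a dimension of $N$ that is orthogonal to $M$. A theory is \emph{thin} if it is $\omega$-stable and every extension of weight one has only finitely many new dimensions.
\end{df}

A nonmultidimensional theory has no new dimensions at all, so it is thin.

\begin{lemma}\label{l-chain}
For each model $P$ and finite tuple $a$, there is a finite chain $P=P_0\prec\dots\prec P_r$ of extensions of weight one with $a$ in $P_r$.
\end{lemma}

\begin{proof}
If $a$ is not in $P_j$, choose $b\in P_j[a]$ with a regular type over $P_j$, and put $P_{j+1}=P_j[b]$. By domination, $a$ forks with $b$ over $P_j$. So the Morley rank of $\tp(a/P_j)$ drops at each step.
\end{proof}

\begin{lemma}\label{l-witness}
If $T$ is multidimensional, some extension of weight one between countable models has a new dimension. If $T$ is not thin, some such extension has infinitely many. Thinness and multidimensionality are absolute.
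\end{lemma}

\begin{proof}
Suppose $d$ is orthogonal to the prime model $P$, and a type in $d$ is based on the finite tuple $a$. Then $d$ is new for some step of the chain in Lemma \ref{l-chain}.

Now let $M\prec N$ have weight one, and let countably many new dimensions be given, each represented by a regular type over $N$. By the L\"owenheim--Skolem theorem there are countable models $N'\prec N$ and $M'=M\cap N'\prec M$ such that $M'\ne N'$, $N'\ind_{M'}M$, and the given types are based on $N'$. Weight does not increase on subtuples and is invariant under parallelism. So $M'\prec N'$ has weight one, and the given dimensions are new for it.

By Remark \ref{r-absolute}, the existence of these countable witnesses is a $\Sigma^1_2$ statement, so it is absolute by Shoenfield's theorem.
\end{proof}

\begin{lemma}\label{l-NDOP}
A thin theory has NDOP.
\end{lemma}

\begin{proof}
Suppose $M_1\ind_{M_0}M_2$, $M_3$ is prime over $M_1M_2$, and a regular $q\in S(M_3)$ is orthogonal to $M_1$ and to $M_2$. Let $q$ be based on the finite tuple $c$ from $M_3$. Let $\varphi(z,a,b)$ isolate $\tp(c/M_1M_2)$, with $a$ from $M_1$ and $b$ from $M_2$.

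Take copies $(M_2^n,b^n)$ of $(M_2,b)$ over $M_1$, for $n<\omega$, that are independent over $M_1$. Their union is independent from $M_1$ over $M_0$, so it lies in a model $P$ with $P\ind_{M_0}M_1$. Let $P_r$ be given by Lemma \ref{l-chain} for $P$ and $a$. By thinness, $P\prec P_r$ has only finitely many new dimensions.

Choose $c^n$ in $P_r$ satisfying $\varphi(z,a,b^n)$. Some automorphism over $M_1$ takes $M_2c$ to $M_2^nc^n$. Let $M_3^n$ and $q^n$ be the images of $M_3$ and $q$. The model $M_3^n$ is dominated by $M_1$ over $M_2^n$, and by $M_2^n$ over $M_1$. Hence
$$M_3^n\ind_{M_2^n}P,\qquad M_3^n\ind_{M_1}M_3^k\quad(n\ne k).$$
By Fact \ref{f-stable} (4), the types $q^n$ are orthogonal to $P$ and to each other. They are all based on $P_r$, which is a contradiction.
\end{proof}

\begin{lemma}\label{l-depth}
Let $\tp(a/M)$ be regular and $N=M[a]$. Let $B$ be an $N$-independent set of elements whose types over $N$ are regular and orthogonal to $M$.
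\begin{enumerate}
\item The models $N[b]$, for $b\in B$, are independent over $N$. The prime model $P$ over $N\cup\bigcup_bN[b]$ is dominated by $a$ over $M$.
\item If $T$ is thin, then every dimension of $N[b]$ is a dimension of $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): The independence follows from domination. Suppose $C\ind_Ma$. Then $C\ind_MN$, so $\tp(C/N)$ is orthogonal to each $\tp(b/N)$, and $C\ind_NB$. By domination $C\ind_NP$, and hence $C\ind_MP$.

(2): Suppose a regular $r\in S(N[b])$ is orthogonal to $N$. Apply (1) to infinitely many independent copies of $N[b]$ over $N$. The resulting extension $M\prec P$ has weight one, by Fact \ref{f-stable} (3). The copies of $r$ are orthogonal to $M$, and to each other by Fact \ref{f-stable} (4). This contradicts thinness.
\end{proof}

Let $C_\alpha$ be the set of all finite and infinite cardinals $\le\aleph_\alpha$. Note that $|C_\alpha|=|\alpha+\omega|$.

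\begin{df}
Let $\Sigma$ be a set in $V$. The models of $T$ are \emph{$\Sigma$-coded up to $\aleph_\alpha$} if there is a relation ``$f$ is a code for $K$'', defined with parameters in $V$, such that in every random extension:
\begin{enumerate}
\item each model of $T$ of cardinality $\le\aleph_\alpha$ has a code $f\colon\Sigma\to C_\alpha$;
\item two models with a common code are isomorphic.
\end{enumerate}
\end{df}

\begin{thm}\label{t-structure}
If $T$ is thin, then its models are $\Sigma$-coded up to $\aleph_\alpha$ for some $\Sigma$ with $|\Sigma|\le|\alpha+\omega|$. If $T$ is nonmultidimensional, $\Sigma$ can be taken countable.
\end{thm}

\begin{proof}
Fix the following objects in $V$. Let $M$ be the prime model. Choose strongly regular types $p_k\in S(M)$, for $k$ in a countable set $\Lambda$, one from each dimension of $M$. Let $M_k$ be prime over $M$ and a realization of $p_k$. Choose strongly regular types $q_{k,1},\dots,q_{k,m_k}$ over $M_k$, one from each of the finitely many new dimensions of $M\prec M_k$. By Remark \ref{r-absolute}, these lists have the same properties in every random extension. Put
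$$\Sigma=\{(k,\nu_1,\dots,\nu_{m_k})\colon k\in\Lambda,\ \nu_l\in C_\alpha\}.$$
This set has the required size, since every $m_k$ is $0$ in the nonmultidimensional case.

A function $f\colon\Sigma\to C_\alpha$ describes an independent tree of models with root $M$. For each $s=(k,\nu_1,\dots,\nu_{m_k})$, the root has $f(s)$ successors that are copies of $M_k$ over $M$. For each $l$, each of these has $\nu_l$ successors that are prime over it and a realization of its copy of $q_{k,l}$. By stationarity and the uniqueness of prime models, $f$ determines the type of the union of the tree, and hence the prime model $K(f)$ over that union. Say that $f$ is a code for $K$ if $K\cong K(f)$.

It remains to find, in a random extension, a code for a given model $K$ of cardinality $\le\aleph_\alpha$. The theory is still thin there, by Lemma \ref{l-witness}. We may assume $M\prec K$. Let $A\subseteq K$ be a maximal $M$-independent set of realizations of the types $p_k$. For $a\in A$ realizing $p_k$, choose $M_a=M[a]\prec K$ and an isomorphism of $M_k$ onto $M_a$ over $M$. Let $B_a\subseteq K$ be a maximal $M_a$-independent set of realizations of the images of the $q_{k,l}$. For $b\in B_a$ choose $M_a[b]\prec K$. By Lemma \ref{l-depth} (1), these models form an independent tree, and it is described by some $f$. Let $K'\prec K$ be prime over the tree.

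Suppose $K'\ne K$. Some element of $K$ has a regular type over $K'$, belonging to a dimension $d$, say. By Lemma \ref{l-NDOP}, Fact \ref{f-stable} (5) and Lemma \ref{l-depth} (2), $d$ is a dimension of $M$ or of some $M_a$. So $d$ contains some $p_k$, or the image over $M_a$ of some $q_{k,l}$. By Fact \ref{f-stable} (2), the nonforking extension of that type to $K'$ is realized in $K$. This contradicts the maximality of $A$ or of $B_a$. Hence $K=K'\cong K(f)$.
\end{proof}

\begin{lemma}\label{l-count}
If the models of $T$ are $\Sigma$-coded up to $\aleph_\alpha$, then
$$I(T^R,\aleph_\alpha)\le|\alpha+\omega|^{|\Sigma|+\aleph_0}.$$
\end{lemma}

\begin{proof}
Let $\cu N=(\cu K,\cu B)$ have density $\aleph_\alpha$. Choose a name $\dot f$ for a code for $\cu N/G$, and put $\sa D_{s,\nu}=\|\dot f(s)=\nu\|$. For each $s$, only countably many of these events are nonzero. Apply Fact \ref{f-Maharam} (1) to the closed subalgebra $\cu C$ that they generate. Record the following data:
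\begin{itemize}
\item the set of pairs $(s,\nu)$ with $\sa D_{s,\nu}\ne\bot$;
\item the sequence of cardinals $\theta_n$;
\item the measure of each finite Boolean combination of the nonzero $\sa D_{s,\nu}$ and the $\sa E_n$.
\end{itemize}
There are at most $|\alpha+\omega|^{|\Sigma|+\aleph_0}$ possibilities for the data.

Suppose $\cu N'$ yields the same data. Then the algebras $\cu C\rs\sa E_n$ and $\cu C'\rs\sa E'_n$ are isomorphic by maps that match the generators. By Fact \ref{f-Maharam} (1), these maps extend to an isomorphism $\pi\colon\cu B\to\cu B'$ with $\pi\sa D_{s,\nu}=\sa D'_{s,\nu}$ for all $s,\nu$. So $\cu N/G$ and $\cu N'/\pi G$ are forced to have a common code. By Proposition \ref{p-dictionary} (2), $\cu N\cong\cu N'$.
\end{proof}

\subsection{Prescribing Dimensions}

\begin{df}
For a dimension $d$ and a model $K$, let $\size(d,K)$ be the supremum of $\aleph_0$ and the cardinalities of all Morley sequences in $K$, over countable subsets of $K$, of types in $d$.
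\end{df}

Fix countable models $M\prec N$ of weight one, and pairwise orthogonal regular types $q_n\in S(N)$ that are orthogonal to $M$. Here $n$ ranges over a nonempty initial segment of $\omega$. Given a set $I$ and a family $\vec\nu=\langle\nu_{i,n}\rangle$ of uncountable cardinals, with $i\in I$, we build a model $K_{\vec\nu}$.

Take copies $(N_i,\langle q_{i,n}\rangle)$ of $(N,\langle q_n\rangle)$ over $M$, for $i\in I$, that are independent over $M$. Put $A=M\cup\bigcup_iN_i$. By Fact \ref{f-stable} (4), the types $q_{i,n}$ are pairwise orthogonal. Let $J=\bigcup J_{i,n}$ be an $A$-independent set, where $J_{i,n}$ consists of $\nu_{i,n}$ realizations of the nonforking extension of $q_{i,n}$ to $A$. Let $K_{\vec\nu}$ be prime over $E=A\cup J$.

\begin{lemma}\label{l-sizes}
Let $d\perp M$. If $q_{i,n}\in d$, then $\size(d,K_{\vec\nu})=\nu_{i,n}$. If $d$ contains no $q_{i,n}$, then $\size(d,K_{\vec\nu})=\aleph_0$.
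\end{lemma}

\begin{proof}
Write $K=K_{\vec\nu}$, and let $\nu$ be the asserted value. Clearly $\size(d,K)\ge\nu$. Suppose $K$ contains a Morley sequence of length $>\nu$ in a type $q\in d$ over a countable $C\subseteq K$.

Fix a construction of $K$ over $E$. Call a subset of $K$ \emph{closed} if it contains, with each element, the parameters of the formula that isolates the type of that element in the construction. As in the proof of uniqueness of constructible models, $K$ is atomic over the union of $E$ and any closed set. By a closure argument of length $\omega$, there are a closed $P\prec K$ of cardinality $\nu$, and sets $I_0\subseteq I$ and $J_0\subseteq J$, with the following properties, where $E_0=M\cup\bigcup_{i\in I_0}N_i\cup J_0$.
\begin{enumerate}
\item $C\cup E_0\subseteq P$ and $P\ind_{E_0}E$.
\item If $J_0$ meets $J_{i,n}$, then $i\in I_0$.
\item If $q_{i,n}\in d$, then $J_{i,n}\subseteq J_0$.
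\end{enumerate}
Since $|P|=\nu$, some member $e$ of the Morley sequence realizes the nonforking extension of $q$ to $P$. In particular, $e$ is not in $P$.

Let $A'=\bigcup_{i\notin I_0}N_i$. By (2) we have $A'\ind_ME_0$, and then $A'\ind_MP$ by (1). Since $q\perp M$, it follows that $e\ind_PA'$. Note that $A\subseteq PA'$. By (1), the set $J\setminus J_0$ is independent over $PA$, and each of its elements realizes over $PA$ the nonforking extension of some $q_{i,n}$. By (3), these types are orthogonal to $q$. So $e\ind_{PA}J\setminus J_0$, and therefore $e\ind_PE$.

Thus $\tp(e/PE)$ is finitely satisfiable in $P$. It is also isolated, so it is realized in $P$. Hence $e$ is in $P$, a contradiction.
\end{proof}

\begin{lemma}\label{l-thick}
If $T$ is not thin, then $T$ codes sets of reals in every $\lambda\ge\aleph_\omega$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-witness}, we can choose $M$, $N$ and the $q_n$ in $V$ with $n$ ranging over all of $\omega$. They keep their properties in a random extension, where we now work. For $X\subseteq2^\omega$ put
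$$I=X\times\omega_1,\qquad\nu_{(x,\xi),n}=\aleph_{2n+1+x(n)},$$
and let $K_X=K_{\vec\nu}$. If $|X|\le\lambda$, then $|K_X|\le\lambda$. Let $\Phi(K,X)$ say that $K\cong K_X$. We must show that $K_X\cong K_Y$ implies $X=Y$.

Call a countable set $W$ with $M\subseteq W\subseteq K_X$ \emph{good} if, for some countable $I_W\subseteq I$,
$$\bigcup_{i\in I_W}N_i\subseteq W\quad\text{and}\quad W\ind_M\bigcup_{i\notin I_W}N_i.$$
By local character, every countable subset of $K_X$ lies in a good set. The union of an increasing $\omega$-chain of good sets is good. So for each isomorphism $g\colon K_X\to K_Y$ there is a good $W$ whose image under $g$ is good in $K_Y$. It therefore suffices to recover $X$ from the pair $(K_X,W)$, by a definition that does not depend on $X$ or on the good set $W$.

Let $D$ be the set of dimensions that are orthogonal to $W$ and have uncountable size in $K_X$. By Lemma \ref{l-sizes} and Fact \ref{f-stable} (4), $D$ consists exactly of the classes $d_{i,n}$ of the types $q_{i,n}$ with $i\notin I_W$. Call $d,d'\in D$ \emph{separated} if there are $C,C'\subseteq K_X$ such that
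$$C\ind_WC',\qquad d\not\perp WC,\qquad d'\not\perp WC'.$$
If $i\ne j$, then $N_i$ and $N_j$ show that $d_{i,n}$ and $d_{j,k}$ are separated. On the other hand, suppose $d_{i,n}\not\perp WC$ and $d_{i,k}\not\perp WC'$. By Fact \ref{f-stable} (4), both $WC$ and $WC'$ fork with $N_i$ over $M$. Since $W\ind_MN_i$, both $C$ and $C'$ fork with $N_i$ over $W$. As $M\prec N_i$ has weight one, $C$ and $C'$ are not independent over $W$. So $d_{i,n}$ and $d_{i,k}$ are not separated.

Hence nonseparation is an equivalence relation on $D$, whose classes are the sets $\{d_{i,n}\colon n<\omega\}$ with $i\notin I_W$. For $i=(x,\xi)$, the set of sizes in this class is $\{\aleph_{2n+1+x(n)}\colon n<\omega\}$, which determines $x$. Every $x\in X$ occurs, because $I_W$ is countable. So $X$ is recovered.
\end{proof}

\begin{lemma}\label{l-multi}
If $T$ is multidimensional and $\alpha\ge\omega$, then $I(T^R,\aleph_\alpha)\ge2^{|\alpha|}$.
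\end{lemma}

\begin{proof}
By Lemma \ref{l-witness}, choose $M\prec N$ and a single type $q_0$. For $S\subseteq\alpha$, let $\dot K_S$ be an $\cu A_\omega$-name for $K_{\vec\nu}$, where $I=S\times\omega_1$ and $\nu_{(\beta,\xi),0}=\aleph_{\beta+1}$. The model $M$ has only countably many dimensions. So by Lemma \ref{l-sizes}, it is forced that $S$ is the set of $\beta$ for which uncountably many dimensions have size $\aleph_{\beta+1}$ in $\dot K_S$. By Proposition \ref{p-dictionary}, the models $\cu N(\cu A_\omega,\dot K_S)$ are pairwise nonisomorphic and have density $\le\aleph_\alpha$. Now apply Lemma \ref{l-bounds}.
\end{proof}

\subsection{The Spectrum}

We no longer assume that $T$ is $\omega$-stable.

\begin{thm}\label{t-main}
Let $T$ be a complete countable theory, and let $\alpha\ge1$.
\begin{enumerate}
\item If $T$ is $\omega$-stable and nonmultidimensional, then $I(T^R,\aleph_\alpha)=|\alpha+\omega|^{\aleph_0}$.
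\item If $T$ is thin and multidimensional, then $I(T^R,\aleph_\alpha)=2^{|\alpha+\omega|}$.
\item If $T$ is not thin and $\alpha\ge\omega$, then $I(T^R,\aleph_\alpha)=2^{\aleph_\alpha}$.
\item If $T$ is not $\omega$-stable, or fails NDOP, or is deep, then $I(T^R,\aleph_\alpha)=2^{\aleph_\alpha}$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1) and (2), the upper bounds come from Theorem \ref{t-structure} and Lemma \ref{l-count}. The lower bounds come from Lemma \ref{l-bounds}, together with Lemma \ref{l-multi} for (2) when $\alpha$ is infinite. When $T$ is not $\omega$-stable, (3) and (4) are given by Theorem \ref{t-nonomega}. When $T$ is $\omega$-stable, (3) follows from Lemmas \ref{l-thick} and \ref{l-coding}.

Finally, suppose $T$ is $\omega$-stable and either fails NDOP or is deep, and put $\lambda=\aleph_\alpha$. For $\omega$-stable theories both properties are witnessed by countable models, so they persist in the extension by $\cu A_\omega$. By Shelah's theorem ([Sh], Chapter X; see also [HM]), $T$ has $2^\lambda$ models of cardinality $\lambda$ in that extension. Choose names $\dot K_\xi$, for $\xi<2^\lambda$, for pairwise nonisomorphic ones. Given $\xi$ and an automorphism $\pi$ of $\cu A_\omega$, there is at most one $\zeta$ for which $\pi$ extends to an isomorphism of $\cu N(\cu A_\omega,\dot K_\xi)$ onto $\cu N(\cu A_\omega,\dot K_\zeta)$. There are only $2^{\aleph_0}$ automorphisms. So if $2^\lambda>2^{\aleph_0}$, we obtain $2^\lambda$ isomorphism types. If $2^\lambda=2^{\aleph_0}$, Lemma \ref{l-bounds} applies.
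\end{proof}

\begin{ex}
Let $T$ be the theory of an equivalence relation with infinitely many classes, all infinite. An extension of weight one adds at most one class, and hence at most one dimension. So $T$ is thin and multidimensional, and $I(T^R,\aleph_\alpha)=2^{|\alpha+\omega|}$ for all $\alpha\ge1$.
\end{ex}

\begin{ex}\label{e-nested}
Let $T$ be the theory of two equivalence relations $E_2\subseteq E_1$, where there are infinitely many $E_1$-classes, each is a union of infinitely many $E_2$-classes, and each $E_2$-class is infinite. Adding one $E_1$-class is an extension of weight one, and it has a new dimension for each new $E_2$-class. So $T$ is not thin, and $I(T^R,\aleph_\alpha)=2^{\aleph_\alpha}$ for $\alpha\ge\omega$.

Now let $1\le n<\omega$. An $E_1$-class of cardinality $\le\aleph_n$ is determined by the number of its $E_2$-classes of each of the sizes $\aleph_0,\dots,\aleph_n$. These descriptions form a countable set $\Sigma$, which is the same in every random extension. A model is determined by the number of $E_1$-classes of each description. By Lemmas \ref{l-count} and \ref{l-bounds}, $I(T^R,\aleph_n)=2^{\aleph_0}$. So the hypothesis $\alpha\ge\omega$ cannot be dropped from Theorem \ref{t-main} (3), unless $2^{\aleph_n}=2^{\aleph_0}$ for all $n$.
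\end{ex}

\section{A Special Case: Nonmultidimensional Theories}

\subsection{Uncountably Categorical Theories}

For these theories, the description of separable models in [AK] extends to all models.

\begin{cor}
Let $T$ be uncountably categorical. Every model of $T^R$ is isomorphic to a countable sum $\bigoplus t_n\cu N(\cu A_{\theta_n},\check M_n)$, with $\theta_n$ infinite and $M_n\models T$. The resulting probability distribution on pairs, each consisting of an infinite cardinal and an isomorphism type of a model of $T$, is a complete invariant.
\end{cor}

\begin{proof}
$T$ is $\omega$-stable with a single dimension. So a code in the proof of Theorem \ref{t-structure} is a single cardinal, and every model of $T$ in a random extension is isomorphic to one from $V$. Nonisomorphic models from $V$ remain nonisomorphic, because cardinals are preserved and isomorphism of countable structures is absolute. Hence for each $\cu N\models T^R$, the nonzero events $\|\cu N/G\cong\check M\|\sqcap\sa H_\theta$ form a countable partition of $\top$ that is preserved by isomorphisms. On each piece, the event algebra is isomorphic to $\cu A_\theta$, and Proposition \ref{p-dictionary} (2) identifies the restriction of $\cu N$ with $\cu N(\cu A_\theta,\check M)$.
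\end{proof}

\subsection{The Schr\"oder--Bernstein Property}

We recall the classical invariants for an $\omega$-stable nonmultidimensional theory. Let $\Gamma$ be the profinite group of elementary permutations of $\acl^{\mathrm{eq}}(\emptyset)$. From each dimension choose a stationary, strongly regular type $p$ over a finite tuple $c$ in the prime model. Let $Q$ be the set of all conjugates of these pairs $(c,p)$, where two pairs are identified if they are conjugate over $\acl^{\mathrm{eq}}(\emptyset)$. Then $Q$ is countable, and $\Gamma$ acts continuously on $Q$ with finite orbits.

\begin{fact}\label{f-BL} (Bouscaren and Lascar [BL], Pillay [Pi]; see also [Ba], Chapter XV)
Let $K$ be an elementary submodel of the monster model. Each $q\in Q$ has a representative $(c,p)$ with $c$ in $K$. The cardinality $\delta_K(q)$ of a maximal $c$-independent set of realizations of $p$ in $K$ does not depend on the representative. Two models $K,K'$ are isomorphic if and only if $\delta_{K'}=\delta_K\circ\gamma$ for some $\gamma\in\Gamma$.
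\end{fact}

For an abstract model, $\delta_K$ is defined up to the action of $\Gamma$. If $K\prec K'$, we may take $\delta_K\le\delta_{K'}$. The set $Q$ and the function $\delta_K$ do not change in a random extension.

\begin{thm}\label{t-SB}
$T^R$ has the Schr\"oder--Bernstein property if and only if $T$ is $\omega$-stable and nonmultidimensional.
\end{thm}

\begin{proof}
$(\Leftarrow)$: Let $g\colon\cu N\to\cu N'$ and $h\colon\cu N'\to\cu N$ be elementary embeddings. For an orbit $O\subseteq Q$ and a cardinal $\nu$, put
$$n_{O,\nu}(K)=|\{q\in O\colon\delta_K(q)\ge\nu\}|.$$
This is an isomorphism invariant of $K$. We regard $n_{O,\nu}(\cu N/G)$ as a random variable on $\cu B$ with finitely many values, and similarly for $\cu N'$.

Let $G'$ be generic on $\cu B'$, and put $K=\cu N/g^{-1}G'$ and $K'=\cu N'/G'$. Then $g$ embeds $K$ in $K'$, so we may take $\delta_K\le\delta_{K'}$, and $n_{O,\nu}(K)\le n_{O,\nu}(K')$. Thus the expected value of $n_{O,\nu}$ for $\cu N$ is at most that for $\cu N'$. The embedding $h$ gives the opposite inequality. So it is forced that $n_{O,\nu}(K)=n_{O,\nu}(K')$ for all $O$ and $\nu$. Since the orbits are finite and $\delta_K\le\delta_{K'}$, it is forced that $\delta_K=\delta_{K'}$.

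For each finite partial function $F$ from $Q$ to the cardinals, let
$$\sa U_F=\|F\subseteq\delta_{\cu N/G}\circ\gamma\text{ for some }\gamma\in\Gamma\|,$$
and define $\sa U_F'$ likewise for $\cu N'$. We have shown that $g\sa U_F=\sa U'_F$. By symmetry, $h\sa U_F'=\sa U_F$. So, identifying the closed subalgebras generated by these events, $\cu B$ and $\cu B'$ embed in each other over a common subalgebra. By Lemma \ref{l-algebraSB}, there is an isomorphism $\pi\colon\cu B\to\cu B'$ with $\pi\sa U_F=\sa U'_F$ for all $F$.

In $V[G]$, each finite restriction of $\delta_{\cu N'/\pi G}$ then agrees with $\delta_{\cu N/G}\circ\gamma$ for some $\gamma$. By the compactness of $\Gamma$, a single $\gamma$ works for all of them. By Fact \ref{f-BL}, $\cu N/G\cong\cu N'/\pi G$. Hence $\cu N\cong\cu N'$ by Proposition \ref{p-dictionary} (2).

$(\Rightarrow)$: Suppose that $T$ is not $\omega$-stable, or is $\omega$-stable and multidimensional. Let $\lambda=\beth_{\omega_1}$, so that $\lambda^{\aleph_0}=2^{<\lambda}=\lambda$. The construction of special models ([CK], Section 5.1) applies in continuous logic. It gives a model $\cu U=(\cu K,\cu B)$ of $T^R$ of density $\lambda$ in which every model of density $\le\lambda$ embeds elementarily. Any two elementary extensions of $\cu U$ of density $\lambda$ embed in each other, so it suffices to find two that are not isomorphic.

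Since $|\cu B|\le\lambda$, the equation $\lambda^{\aleph_0}=\lambda$ holds in $V[G]$. So $\cu U/G$ has an $\aleph_1$-saturated elementary extension of cardinality $\le\lambda$. By Proposition \ref{p-dictionary}, $\cu U$ has an elementary extension $\cu N_1$ of density $\lambda$ whose generic quotient is forced to be $\aleph_1$-saturated. We will find another, $\cu N_2$, whose generic quotient is forced not to be $\aleph_1$-saturated.

If $T$ is not $\omega$-stable, take $M$ and the formulas $\varphi_s$ from the proof of Lemma \ref{l-free}. In $V[G]$, let $U$ be a common elementary extension of $\cu U/G$ and $M$, of cardinality $\le\lambda$. The algebra $\cu B\mathbin{\widehat\otimes}\cu A_\omega$ adds a real $r\notin V[G]$. The model $U$ omits the type $\{\varphi_{r\restriction n}\colon n<\omega\}$, since $r$ could be computed in $V[G]$ from any realization. Put $\cu N_2=\cu N(\cu B\mathbin{\widehat\otimes}\cu A_\omega,\dot U)$.

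If $T$ is $\omega$-stable and multidimensional, take countable $M\prec N$ and a regular $q\in S(N)$ orthogonal to $M$. In $V[G]$, choose $U$ as before, place $N$ so that $N\ind_MU$, and let $K$ be prime over $UN$. Since $q\perp M$, a Morley sequence of $q$ over $N$ is independent from $U$ over $N$, and so is indiscernible over $UN$. By Fact \ref{f-stable} (1), $K$ contains no uncountable sequence of this kind. So $K$ is not $\aleph_1$-saturated. Put $\cu N_2=\cu N(\cu B,\dot K)$.

In both cases, $\cu N_1\not\cong\cu N_2$ by Proposition \ref{p-dictionary} (2).
\end{proof}

The direction $(\Rightarrow)$ overlaps with the theorem of [ABC] that strictly stable continuous theories fail the property. Nurmagambetov [Nu] proved that an $\omega$-stable first order theory has the property if and only if it is nonmultidimensional. Combining this with Theorem \ref{t-SB} answers the question from [ABC].

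\begin{cor}
$T^R$ has the Schr\"oder--Bernstein property if and only if $T$ has it and is $\omega$-stable.
\end{cor}

\begin{ex}
Let $T$ be the theory of countably many independent unary predicates. A model is determined by the number of realizations of each $1$-type, and these numbers cannot decrease under embeddings. So $T$ has the Schr\"oder--Bernstein property. It is not $\omega$-stable, so $T^R$ does not have the property, and $T^R$ has $2^\lambda$ models of each uncountable density $\lambda$.
\end{ex}

\section*{References}

[ABC] Camilo Argoty, Alexander Berenstein and Nicol\'as Cuervo Ovalle. The SB-property on Metric Structures. arXiv:2302.01220.

[AGHKM] Uri Andrews, Isaac Goldbring, Sherwood Hachtman, H. Jerome Keisler and David Marker. Scattered Sentences have Few Separable Randomizations. arXiv:1704.04981.

[AGK] Uri Andrews, Isaac Goldbring and H. Jerome Keisler. Definable Closure in Randomizations. arXiv:1304.7797.

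[AK] Uri Andrews and H. Jerome Keisler. Separable Models of Randomizations. Journal of Symbolic Logic 80 (2015), 1149--1181.

[Ba] John T. Baldwin. Fundamentals of Stability Theory. Springer 1988.

[BBHU] Ita\"\i{} Ben Yaacov, Alexander Berenstein, C. Ward Henson and Alexander Usvyatsov. Model Theory for Metric Structures. London Math. Society Lecture Note Series 350 (2008), 315--427.

[Be] Ita\"\i{} Ben Yaacov. On Theories of Random Variables. Israel J. Math. 194 (2013), 957--1012.

[BK] Ita\"\i{} Ben Yaacov and H. Jerome Keisler. Randomizations of Models as Metric Structures. Confluentes Mathematici 1 (2009), 197--223.

[BL] Elisabeth Bouscaren and Daniel Lascar. Countable Models of Nonmultidimensional $\aleph_0$-Stable Theories. Journal of Symbolic Logic 48 (1983), 197--205.

[CK] C. C. Chang and H. Jerome Keisler. Model Theory. Dover 2012.

[Fr] David H. Fremlin. Measure Theory, Volume 3: Measure Algebras. Torres Fremlin 2002.

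[HHL] Bradd Hart, Ehud Hrushovski and Michael C. Laskowski. The Uncountable Spectra of Countable Theories. Annals of Math. 152 (2000), 207--257.

[HL] J. D. Halpern and H. L\"auchli. A Partition Theorem. Transactions of the American Mathematical Society 124 (1966), 360--367.

[HM] Leo Harrington and Michael Makkai. An Exposition of Shelah's ``Main Gap'': Counting Uncountable Models of $\omega$-Stable and Superstable Theories. Notre Dame Journal of Formal Logic 26 (1985), 139--177.

[Je] Thomas Jech. Set Theory. Third edition, Springer 2003.

[Ke1] H. Jerome Keisler. Randomizing a Model. Advances in Math. 143 (1999), 124--158.

[Ke2] H. Jerome Keisler. Randomizations of Scattered Sentences. In Beyond First Order Model Theory, CRC Press 2017.

[La] Richard Laver. Products of Infinitely Many Perfect Trees. J. London Math. Society 29 (1984), 385--396.

[LS] Michael C. Laskowski and Saharon Shelah. Borel Completeness of Some $\aleph_0$-Stable Theories. arXiv:1211.0558.

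[No] Victoria Noquez. Vaught's Two-Cardinal Theorem and Quasi-Minimality in Continuous Logic. arXiv:1710.05809.

[Nu] T. A. Nurmagambetov. Characterization of $\omega$-Stable Theories with a Bounded Number of Dimensions. Algebra i Logika 28 (1989).

[Pi] Anand Pillay. The Models of a Non-multidimensional $\omega$-Stable Theory. Groupe d'\'etude de th\'eories stables 3 (1980--82).

[Sh] Saharon Shelah. Classification Theory and the Number of Non-isomorphic Models. Second edition, North-Holland 1990.

\end{document}
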